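\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hp}{\mathbb H_+}
\newcommand{\Hm}{\mathbb H_-}
\newcommand{\Sch}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hil}{\mathcal H}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Integrable NLS with general dispersion]{The integrable nonlinear Schr\"odinger equation with general dispersion:\\ sharp well-posedness}
\author{Claude}
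\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each real function $\omega$ corresponds an integrable equation of defocusing nonlinear Schr\"odinger type, whose flow multiplies the reflection coefficient by $e^{it\omega}$. For continuous $\omega$ and $-1/2<s\le0$, we prove that this equation is globally well-posed in $H^s(\R)$ if and only if the local Hilbert transform of $\omega$ is continuous. The growth of $\omega$ is irrelevant. In particular, the defocusing integrable fractional NLS and mKdV equations of Ablowitz, Been, and Carr are globally well-posed in these spaces.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q15, 35Q55, 35R11, 37K15.}

\noindent{\small{\sc Keywords}: Well-posedness, fractional integrable equation, Riemann--Hilbert problem, Darboux transformation.}

\setcounter{tocdepth}{1}
\tableofcontents

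\section{Introduction}

The inverse scattering transform converts the defocusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iq_t+q_{xx}-2|q|^2q=0
\end{equation}
into the linear law
\begin{equation}\label{law}
r(k,t)=e^{it\omega(k)}r(k,0)
\end{equation}
for a reflection coefficient $r$, with $\omega(k)=4k^2$. In 1974, Ablowitz, Kaup, Newell, and Segur \cite{AKNS} observed that other dispersion relations $\omega$ also give integrable equations. Polynomials produce the NLS hierarchy, which contains the modified Korteweg--de Vries (mKdV) equation. In 2022, Ablowitz, Been, and Carr \cite{ABC1,ABC2} used non-analytic functions $\omega$ to model anomalous dispersion. Their integrable fractional NLS and mKdV equations correspond, up to constant factors, to
\begin{equation}\label{frac}
\omega(k)=|k|^{2+\epsilon}\qquad\text{and}\qquad\omega(k)=k^3|k|^{\epsilon}.
\end{equation}

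For rapidly decaying data, all these equations can be solved by inverse scattering. Whether they are well-posed in Sobolev spaces is a different matter. For data in $L^2(\R)$, the modulus of $r$ may reach $1$. The Riemann--Hilbert (RH) problem which should recover $q$ is then singular, and $r$ need not determine $q$; see \cite{TT,VY} for the discrete version of this phenomenon. Thus \eqref{law} does not by itself define an evolution.

For \eqref{nls}, global well-posedness in $L^2$ is due to Tsutsumi \cite{T}. A priori bounds in $H^s$, $s>-1/2$, were found in \cite{KVZ,KT}. Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HKV} proved that NLS and mKdV are globally well-posed for all $s>-1/2$. They combined the method of commuting flows \cite{KV} with local smoothing estimates adapted to these two equations. Higher equations of the NLS hierarchy were treated at higher regularity by Adams \cite{Ad}, and the KdV hierarchy was treated in $H^{-1}$ by Klaus, Koch, and Liu \cite{KKL}. All these results concern polynomial dispersion relations. For the Toda lattice, whose Lax operator is bounded, Ong and Remling \cite{OR} constructed flows generated by $C^2$ functions. To our knowledge, it has remained open whether the equations \eqref{frac} are well-posed in any unweighted Sobolev space.

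We answer this question in the defocusing case, and we determine all continuous dispersion relations for which well-posedness holds. The proof uses no dispersive estimates. Instead, it compares RH problems whose reflection coefficients differ by a unimodular factor, by means of bounds which stay uniform as the problems become singular.

Section \ref{mainsec} contains the statements and Section \ref{overviewsec} the plan of the proof. The eigenfunctions are estimated in Section \ref{eigensec}, and the comparison bounds are proved in Section \ref{transsec}. We construct the flow in Section \ref{flowsec} and show in Section \ref{necsec} that our condition on $\omega$ is necessary.

\section{Main result}\label{mainsec}

\subsection{Definition of $r(k)$ and of the flow}
Let $q$ belong to the Schwartz class $\Sch$. For $\im k\ge0$, the system
\begin{equation}\label{zs}
\psi_x=\begin{pmatrix}-ik&q\\ \bar q&ik\end{pmatrix}\psi
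\end{equation}
has unique solutions
\[
\psi_-=e^{-ikx}\begin{pmatrix}a_-\\ b_-\end{pmatrix},\qquad
\psi_+=e^{ikx}\begin{pmatrix}b_+\\ a_+\end{pmatrix}
\]
such that $(a_\pm,b_\pm)(x,k)\to(1,0)$ as $x\to\pm\infty$. For real $k$, we have $(a_-,e^{-2ikx}b_-)\to(a(k),b(k))$ as $x\to+\infty$, and the reflection coefficient is $r=r_q=b/a$. The same definition applies to $q\in L^1$. In that case $\|r_q\|_\infty<1$, and $q\mapsto r_q$ is continuous from $L^1$ to $L^\infty$.

Let $\mathbb H_\pm\subset L^2(\R)$ be the Hardy spaces of the half-planes $\C_\pm$, with orthogonal projections $P_\pm$. Suppose that $r\in L^1\cap L^\infty$ and $\|r\|_\infty<1$, and put $\rho=re^{2ikx}$. By the contraction principle, the equations
\begin{equation}\label{inveq}
a_+=1-P_+(\overline{\rho b_+}),\qquad b_+=-P_+(\overline{\rho a_+})
\end{equation}
have a unique solution with $a_+-1,b_+\in\Hp$. The inverse scattering transform of $r$ is the bounded function
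\[
\I(r)(x)=\frac1\pi\int_\R\overline{\rho a_+}\,dk .
\]
It is classical that $q\mapsto r_q$ is a bijection from $\Sch$ onto $\{r\in\Sch:\|r\|_\infty<1\}$ with inverse $\I$, see \cite{BC,Z}.

\begin{definition}\label{wpdef}
Let $\omega:\R\to\R$ be measurable. The equation with dispersion relation $\omega$ is \emph{globally well-posed in $H^s$} if there is a continuous map $(t,q)\mapsto\Psi_tq$ from $\R\times H^s(\R)$ to $H^s(\R)$ such that $\Psi_{t+t'}=\Psi_t\Psi_{t'}$ and
\[
\Psi_tq=\I(e^{it\omega}r_q),\qquad q\in\Sch .
\]
\end{definition}

Since $\Sch$ is dense, there is at most one such map.

\subsection{Statement of the main result}
We write $\Hil\eta(k)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\eta(y)}{k-y}dy$ for the Hilbert transform.

\begin{definition}
A real function $\omega\in L^2_{\rm loc}(\R)$ is \emph{admissible} if $\Hil(\chi\omega)$ has a continuous representative for every $\chi\in C_c^\infty(\R)$. We let $\A$ be the space of admissible functions, equipped with the seminorms $\|\chi\omega\|_2+\|\Hil(\chi\omega)\|_\infty$.
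\end{definition}

\begin{theorem}[Well-posedness]\label{mainth}
Let $-1/2<s<0$, or let $s$ be a nonnegative integer. There is a unique continuous map
\[
\A\times H^s(\R)\to H^s(\R),\qquad(\omega,q)\mapsto\Phi_\omega q,
\]
such that $\Phi_\omega q=\I(e^{i\omega}r_q)$ for $q\in\Sch$. It satisfies $\Phi_{\omega+\omega'}=\Phi_\omega\Phi_{\omega'}$. In particular, every equation with an admissible dispersion relation is globally well-posed in $H^s$.
\end{theorem}

\begin{theorem}[Necessity]\label{necth}
Let $-1/2<s\le0$ and let $\omega$ be the sum of a bounded measurable function and an admissible function. If the equation with dispersion relation $\omega$ is globally well-posed in $H^s$, then $\omega$ is admissible.
\end{theorem}

Locally H\"older continuous functions are admissible, and every continuous function differs from a smooth one by a bounded function. This gives the following.

\begin{corollary}\label{maincor}
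Let $-1/2<s\le0$. The equation with a continuous dispersion relation $\omega$ is globally well-posed in $H^s$ if and only if $\omega$ is admissible. The fractional equations \eqref{frac} with $\epsilon>-2$ are globally well-posed in $H^s$ for these $s$ and for $s=1,2,\dots$.
\end{corollary}

\begin{remark}[Examples]
The functions $e^{k^2}$ and $|k|^\alpha$, $\alpha>0$, are admissible. The continuous function $\operatorname{sgn}(k)/\log(e+|k|^{-1})$ is not, because its Hilbert transform is unbounded at $0$. If $\omega$ is odd, then $\Phi_\omega$ preserves real-valued data.
\end{remark}

\begin{remark}[The range of $s$]
Theorem \ref{mainth} fails for $s\le-1/2$, because \eqref{nls} is then ill-posed \cite{Ki,Oh}. For $\omega=4k^2$ and $\omega=8k^3$, the theorem gives a new proof of the defocusing results of \cite{HKV} in negative Sobolev spaces. As in \cite{HKV}, rough solutions are defined as limits of solutions with Schwartz data.
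\end{remark}

\begin{remark}[The focusing case]
The proof relies on positivity properties of \eqref{zs}. We make no claim about the focusing equations.
\end{remark}

\subsection{Notation}
\begin{itemize}
\item[$-$] $C$ denotes a positive constant which may depend on $s$. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$.
\item[$-$] $\theta=s+1/2$ and $\|q\|_{s,\kappa}^2=\int(\kappa^2+\xi^2)^s|\hat q(\xi)|^2d\xi$, so that $\|q\|_{s,1}=\|q\|_{H^s}$.
\item[$-$] $\mathcal O$ is the space of real smooth functions whose derivatives all grow at most polynomially. For $\omega\in\mathcal O$, the formula $\Phi_\omega q=\I(e^{i\omega}r_q)$ defines a bijection of $\Sch$.
\item[$-$] Objects associated with a second potential $\tilde q$ carry a tilde.
\end{itemize}

\section{Overview of the proof}\label{overviewsec}

Let $q\in\Sch$. We recall some standard facts \cite{BC,FT,Z}. The functions $a_\pm-1$ and $b_\pm$ are analytic in $\C_+$, continuous up to $\R$, and $O(1/k)$ at infinity. The Wronskian of $\psi_-$ and $\psi_+$ is $a=a_-a_+-b_-b_+$. For real $k$,
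\begin{equation}\label{jump}
a_-/a=\bar a_++\rho b_+,\qquad b_-/a=\bar b_++\rho a_+,\qquad\rho=re^{2ikx}.
\end{equation}
Define
\[
M(x,k)=\begin{pmatrix}a_-/a&b_+\\ b_-/a&a_+\end{pmatrix},\qquad k\in\C_+,
\]
and let $M(x,k)=\sigma_1\overline{M(x,\bar k)}\sigma_1$ in $\C_-$, where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $\det M=1$, and \eqref{jump} is the jump condition of the RH problem
\begin{equation}\label{RH}
M(x,k+i0)=M(x,k-i0)\begin{pmatrix}1-|\rho|^2&-\bar\rho\\ \rho&1\end{pmatrix},\qquad k\in\R .
\end{equation}
Finally, $|r|$ determines both $\|q\|_2$ and the function $a$.

The Neumann series for \eqref{inveq} and dominated convergence give the following.

\begin{lemma}\label{aelemma}
If $q\in\Sch$ and the real measurable functions $\omega_n$ converge a.e.\ to $\omega$, then $\I(e^{i\omega_n}r_q)\to\I(e^{i\omega}r_q)$ pointwise and boundedly.
\end{lemma}

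Bounds obtained from the Neumann series degenerate as $\|r\|_\infty\to1$, so they cannot prove Theorem \ref{mainth}. Instead, we split $e^{i\omega}$ into three factors.
\begin{enumerate}
\item The first is a quotient of finite Blaschke products. It acts by Darboux transformations, which are continuous in $H^s$.
\item The second has the form $\bar F/F$, where $F$ is analytic in $\C_+$ and $|F|$ is close to $1$.
\item The third equals $1$ on a long interval $[-R,R]$, and is arbitrary elsewhere.
\end{enumerate}
We show that the last two factors change the second column of $M(x,i)$ very little, uniformly in $x$ and uniformly for $q$ in a small ball of $H^s$. Uniformity in $x$ also prevents mass from escaping to infinity.

The idea of approximating a flow by rational multipliers appears in Kotani's work on KdV \cite{Ko}. For the second factor we use a weighted Hardy space of the type introduced in \cite{TT,VY}.

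\subsection{Assumptions for Sections \ref{eigensec} and \ref{transsec}}
We fix $s\in(-1/2,0)$ and an auxiliary exponent $\sigma\in(-1/2,s)$. We will use the scaling $q\mapsto\kappa^{-1}q(\cdot/\kappa)$, which replaces $r(k)$ by $r(\kappa k)$. The rescaled potential has $H^s$-norm $\kappa^{-\theta}\|q\|_{s,\kappa}$.

\section{Estimates of the eigenfunctions}\label{eigensec}

Let $q\in\Sch$ and $\im k>0$. By \eqref{zs}, the function $N=|a_+|^2-|b_+|^2$ satisfies $N_x=-4\im k\,|b_+|^2$. Thus $N\ge1$. The quotient $f=b_+/a_+$ obeys
\begin{equation}\label{ric}
f_x+2ikf=q-\bar qf^2,\qquad\log a_+(x,k)=-\int_x^\infty\bar qf\,dy,
\end{equation}
and
\begin{equation}\label{Nid}
\log N(x,k)=4\im k\int_x^\infty\frac{|f|^2}{1-|f|^2}\,dy,\qquad N(-\infty,k)=|a(k)|^2 .
\end{equation}
The reflection $q(x)\mapsto-\bar q(-x)$ interchanges $(a_+,b_+)$ and $(a_-,b_-)$. All statements about $f$ therefore have analogues for $f_-=b_-/a_-$. In particular,
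\begin{equation}\label{pos}
|a_\pm|^2-|b_\pm|^2\ge1,\qquad|a|\ge1\qquad\text{in }\C_+ .
\end{equation}

\begin{lemma}\label{riclemma}
There is a $\delta>0$ with the following property. Let $q\in H^s$, $\varepsilon:=\kappa^{-\theta}\|q\|_{s,\kappa}\le\delta$, and $|k-i\kappa|\le\kappa/2$. Then the first equation in \eqref{ric} has a solution $f\in H^{s+1}$ such that:
\begin{itemize}
\item[(a)] $\|f\|_\infty\le C\varepsilon\le1/2$ and $\|f-(\partial_x+2ik)^{-1}q\|_2\le C\kappa^{-1/2}\varepsilon^3$.
\item[(b)] For two such potentials, $\|f-\tilde f\|_{s+1,\kappa}\asymp\|q-\tilde q\|_{s,\kappa}$.
\item[(c)] If $q\in\Sch$, then $f=b_+/a_+$ and $|\log a_\pm(x,k)|+|\log a(k)|\le C\varepsilon^2$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, we may take $\kappa=1$. The operator $\partial_x+2ik$ is an isomorphism from $H^{s+1}$ to $H^s$, with bounds uniform in $k$. Since $s+1>1/2>|s|$, the space $H^{s+1}$ is an algebra of bounded functions which multiplies $H^s$. Hence
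\[
f=(\partial_x+2ik)^{-1}(q-\bar qf^2)
\]
can be solved by contraction in a ball of radius $C\varepsilon$ in $H^{s+1}$. This gives (a). Subtracting the equations for $f$ and $\tilde f$ gives (b).

If $q\in\Sch$, define $a_+$ by \eqref{ric} and put $b_+=fa_+$. This produces a solution of \eqref{zs} with the normalization of $\psi_+$, so $f$ is the stated quotient. Multiplication by the indicator function of a half-line is bounded on $H^{-s}$, because $|s|<1/2$. Therefore
\begin{equation}\label{dual}
\Big|\int_x^\infty\bar qf\,dy\Big|\le C\|q\|_{H^s}\|f\|_{H^{s+1}},
\end{equation}
and (c) follows.
\end{proof}

We choose $\delta$ so small that Lemma \ref{riclemma} holds for both exponents $s$ and $\sigma$. The next lemma is essentially contained in \cite{KVZ,KT}.

\begin{lemma}\label{apriorilemma}
There is a $\delta_0>0$ such that if $q\in\Sch$ and $\|q\|_{H^s}\le\delta_0$, then
\[
\|\Phi_\omega q\|_{H^s}\le\delta,\qquad\|\Phi_\omega q\|_{s,K}\le C\|q\|_{s,K},\qquad\omega\in\mathcal O,\quad K\ge1 .
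\]
\end{lemma}

\begin{proof}
Suppose that $\varepsilon:=K^{-\theta}\|q\|_{s,K}\le\delta$. For $\kappa\ge K$, we have $\kappa^{-\theta}\|q\|_{s,\kappa}\le(K/\kappa)^\theta\varepsilon$. By \eqref{Nid} and Lemma \ref{riclemma}(a),
\[
\log|a(i\kappa)|\asymp\kappa\|f\|_2^2,\qquad
\kappa^{1/2}\|f\|_2=\Big(\int\frac{\kappa|\hat q|^2d\xi}{4\kappa^2+\xi^2}\Big)^{1/2}+O\big((K/\kappa)^{3\theta}\varepsilon^3\big).
\]
Moreover,
\[
\int_K^\infty\frac{\kappa^{2s+1}d\kappa}{4\kappa^2+\xi^2}\asymp(K^2+\xi^2)^s,\qquad
\int_K^\infty\kappa^{2s}(K/\kappa)^{6\theta}\varepsilon^6d\kappa=C\varepsilon^4\|q\|_{s,K}^2 .
\]
If $\varepsilon$ is small enough, it follows that
\[
\int_K^\infty\kappa^{2s}\log|a(i\kappa)|\,d\kappa\asymp\|q\|_{s,K}^2 .
\]
The left-hand side is constant along the curve $t\mapsto\Phi_{t\omega}q$. This curve is continuous in $L^2$, by Lemma \ref{aelemma} and conservation of the $L^2$-norm. A continuity argument in $t$ completes the proof.
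\end{proof}

Define
\[
\B=\{\Phi_\omega q: q\in\Sch,\ \|q\|_{H^s}\le\delta_0,\ \omega\in\mathcal O\}.
\]
This set is invariant under every $\Phi_\omega$ with $\omega\in\mathcal O$. By Lemma \ref{riclemma}, each $q\in\B$ satisfies
\begin{equation}\label{largeR}
|\log a_\pm(x,iR)|+|\log a(iR)|\le CR^{-2\theta},\qquad|b_\pm(x,iR)|\le CR^{-\theta}
\end{equation}
for $R\ge1$ and $x\in\R$. We compare elements of $\B$ by means of
\[
\dd(q,\tilde q)=\sup_{x\in\R}\big(|a_+(x,i)-\tilde a_+(x,i)|+|b_+(x,i)-\tilde b_+(x,i)|\big).
\]
Lemma \ref{riclemma}(b) and \eqref{dual} show that
\begin{equation}\label{dlip}
\dd(q,\tilde q)\le C\|q-\tilde q\|_{H^s},\qquad q,\tilde q\in\B .
\end{equation}

\section{Transformations of the RH problem}\label{transsec}

\subsection{First transformation}
We begin with rational multipliers.

\begin{lemma}\label{darbouxlemma}
Let $q\in\Sch$ and $z\in\C_+$, and evaluate $f$ and $f_-$ at $k=z$. The potentials
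\begin{equation}\label{darboux}
q+4\im z\,\frac{f}{1-|f|^2}\qquad\text{and}\qquad q-4\im z\,\frac{\bar f_-}{1-|f_-|^2}
\end{equation}
have the reflection coefficients $\frac{k-z}{k-\bar z}r_q$ and $\frac{k-\bar z}{k-z}r_q$, respectively. If $|z-i|<1/2$, both transformations map $\B$ to $\B$ and are Lipschitz continuous there in the $H^s$-norm.
\end{lemma}

\begin{proof}
This is the classical Darboux transformation. Let $\psi=\psi_+(x,z)$. Since $|f|<1$, there is a unique matrix $S(x)$ with $S\psi=z\psi$ and $S\sigma_1\bar\psi=\bar z\sigma_1\bar\psi$. Its off-diagonal entries are
\[
S_{12}=\overline{S_{21}}=\frac{2i\im z\,f}{1-|f|^2}.
\]
Let $U$ and $\tilde U$ be the coefficient matrices in \eqref{zs} for $q$ and $\tilde q=q-2iS_{12}$, and put $D=k-S$. The matrix $D_x-\tilde UD+DU$ is independent of $k$, and it annihilates $\psi$ and $\sigma_1\bar\psi$. Hence it vanishes, so $D$ maps solutions for $q$ to solutions for $\tilde q$.

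The function $f(\cdot,z)$ is in $\Sch$, so $D\to\operatorname{diag}(k-\bar z,k-z)$ as $x\to\pm\infty$. Thus $\tilde\psi_-=D\psi_-/(k-\bar z)$, which gives $\tilde a=a$ and $\tilde b=\frac{k-z}{k-\bar z}b$. The second formula is obtained in the same way from $\psi_-(x,z)$.

Both multipliers have the form $e^{i\omega}$ with $\omega\in\mathcal O$, so they preserve $\B$. The Lipschitz bound follows from Lemma \ref{riclemma}(a),(b) and the inclusion $L^2\subset H^s$.
\end{proof}

\begin{lemma}\label{denselemma}
Let $g\in C_0(\R)$ be real and let $\varepsilon>0$. There are points $z_j,z_j'$ in the disk $|z-i|<1/2$ such that
\[
F_0(k)=\prod_{j=1}^J\frac{k-\bar z_j}{k-\bar z_j'}\qquad\text{satisfies}\qquad\|g-\log|F_0|\|_{L^\infty(\R)}<\varepsilon .
\]
\end{lemma}

\begin{proof}
The closure of the set of functions $\log|F_0|$ is an additive subgroup of $C_0(\R)$. For $c\in\C$ and $z$ in the disk, it contains
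\[
\lim_{n\to\infty}n\log\Big|\frac{k-z+c/n}{k-z}\Big|=\re\frac c{k-z},
\]
and therefore also the real span of these functions. If a finite real measure annihilates this span, its Cauchy transform vanishes in the disk, hence in $\C_+$. Such a measure is zero, so the span is dense.
\end{proof}

\subsection{Second transformation}
Let $\|\rho\|_\infty<1$. We equip $\Hp\oplus\Hm$ with the Hilbert norm whose square is
\begin{equation}\label{Qdef}
\Q_\rho(A,B)=\int_\R\big(|A|^2+|B|^2+2\re(\rho A\bar B)\big)dk .
\end{equation}
The integrand is nonnegative, and the inner product is
\[
\langle(A,B),(A',B')\rangle=\int_\R\Big(A\,\overline{(A'+\bar\rho B')}+B\,\overline{(B'+\rho A')}\Big)dk .
\]
We fix $x$ and suppress it from the notation.

\begin{lemma}\label{kernellemma}
Let $q\in\Sch$, $\rho=r_qe^{2ikx}$, and $z\in\C_+$. The functional $(A,B)\mapsto A(z)$ is represented by
\[
e_z=\frac{i}{2\pi(k-\bar z)}\Big(\overline{a_+(z)}\,a_+-\overline{b_+(z)}\,b_+,\ \ \overline{a_+(z)}\,\bar b_+-\overline{b_+(z)}\,\bar a_+\Big).
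\]
This functional and the functional $(A,B)\mapsto B(\bar z)$ both have squared norm $N(z)/(4\pi\im z)$.
\end{lemma}

\begin{proof}
Write $e_z=(A',B')$. Then $A'\in\Hp$. Also $B'\in\Hm$, because its numerator vanishes at $\bar z$. By \eqref{jump}, we have $B'+\rho A'\in\Hp$ and
\[
\overline{A'+\bar\rho B'}=\frac{1}{2\pi i(k-z)}\cdot\frac{a_+(z)a_-(k)-b_+(z)b_-(k)}{a(k)} .
\]
The last fraction is bounded and analytic in $\C_+$ and equals $1$ at $z$. Cauchy's formula yields $\langle(A,B),e_z\rangle=A(z)$, and so $\|e_z\|^2=A'(z)=N(z)/(4\pi\im z)$. The map $(A,B)\mapsto(\bar B,\bar A)$ preserves $\Q_\rho$, which gives the statement about $B(\bar z)$.
\end{proof}

\begin{lemma}\label{moduluslemma}
Let $q,\tilde q\in\B$ and $\tilde r=(\bar F/F)r$. Suppose that $F$ is analytic in $\C_+$, that $F(i)>0$, and that $|\log|F||\le\varepsilon\le1$ in $\C_+$. Then
\[
\dd(q,\tilde q)\le C\big(R^{-\theta}+\varepsilon\sqrt R\big)\qquad\text{for every }R\ge2 .
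\]
\end{lemma}

\begin{proof}
The map $T(A,B)=(FA,\bar FB)$ is a bijection of $\Hp\oplus\Hm$. The integrand of $\Q_{\tilde\rho}(T(A,B))$ is $|F|^2$ times that of $\Q_\rho(A,B)$. As an operator between the two Hilbert spaces, $T$ therefore satisfies $e^{-2\varepsilon}\le T^*T\le e^{2\varepsilon}$. Since $T^*\tilde e_z=\overline{F(z)}e_z$, we obtain
\begin{equation}\label{kerneldiff}
\|\tilde e_z-\overline{F(z)}\,Te_z\|\le C\varepsilon\|e_z\| .
\end{equation}

Take $z=iR$. By \eqref{largeR}, we have $\|e_z\|\le CR^{-1/2}$, and the components $(A',B')$ of $e_z$ satisfy
\[
2\pi(R+1)A'(i)=a_+(i)+O(R^{-\theta}),\qquad2\pi(R-1)\overline{B'(-i)}=b_+(i)+O(R^{-\theta}).
\]
The same formulas hold for $\tilde e_z$. By Lemma \ref{kernellemma} and \eqref{largeR}, the evaluations at $i$ and $-i$ have norm at most $C$. Finally, $|F'/F|\le C\varepsilon/\im k$, so
\[
F(i)=1+O(\varepsilon),\qquad F(iR)=1+O(\varepsilon\log R).
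\]
The lemma follows by evaluating the two components of the vector in \eqref{kerneldiff} at $i$ and $-i$ and multiplying by $R$.
\end{proof}

\subsection{Third transformation}
The next lemma explains why the behavior of $\omega$ at infinity does not matter. Its proof uses Carleman's device of a weight that vanishes rapidly at the points where a contour meets the real axis.

\begin{lemma}\label{locallemma}
If $q,\tilde q\in\B$ and $\tilde r=r$ on $[-R,R]$, where $R\ge4$, then $\dd(q,\tilde q)\le CR^{-\theta}$.
\end{lemma}

\begin{proof}
Fix $x$, and write $y=R/|\im k|$ for $|k|\le R$. Let $h$ be any of the functions $\log a_\pm$, $\log a$. By \eqref{pos}, $\re h\ge0$ in $\C_+$. The Schwarz lemma and \eqref{largeR} give
\[
|h(k)|\le Cy|h(iR)|\le CyR^{-2\theta},\qquad k\in\C_+,\quad|k|\le R .
\]
Together with $|b_\pm|^2\le|a_\pm|^2-1$, this implies that $|M-I|\le CR^{-\theta}e^{Cy}$. The bound extends to $\C_-$ by symmetry, and to $M^{-1}$ because $\det M=1$. It also holds for $\tilde M$. Consequently, $\mathcal E=\tilde MM^{-1}$ satisfies
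\[
|\mathcal E-I|\le CR^{-\theta}e^{Cy},\qquad|k|\le R,\quad k\notin\R .
\]

The jumps \eqref{RH} of $M$ and $\tilde M$ agree on $[-R,R]$. Hence $\mathcal E$ is analytic in the whole disk $|k|<R$, and it is continuous on the closed disk. Consider the weight
\[
w(k)=\exp\big(-(1-k/R)^{-2}-(1+k/R)^{-2}\big)
\]
on the rhombus with vertices $\pm R$ and $\pm iR/2$. On this rhombus, $|\arg(1\pm k/R)|\le\arctan\frac12<\frac\pi4$. Thus $w$ is bounded there, and $|w|\le e^{-y^2/C}$ on the boundary. By the maximum principle,
\[
|w(i)(\mathcal E(i)-I)|\le CR^{-\theta}\sup_{y>0}e^{Cy-y^2/C}\le CR^{-\theta}.
\]
Since $|w(i)|\ge e^{-2}$ and $M(x,i)$ is uniformly bounded, the lemma follows.
\end{proof}

\section{Construction of the flow}\label{flowsec}

For $\chi\in C_c^\infty$, the commutator $[\Hil,\chi]$ has a bounded smooth kernel, so it maps $L^1$ boundedly into the continuous functions. It follows that a countable family of cut-offs defines the topology of $\A$. By truncation and mollification, it also follows that $C_c^\infty$ is dense in $\A$.

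\begin{proposition}\label{cauchyprop}
Let $-1/2<s<0$. If $q_n\in\Sch$ converge in $H^s$ and $\omega_n\in C_c^\infty$ converge in $\A$, then $u_n=\Phi_{\omega_n}q_n$ converges in $H^s$.
\end{proposition}

\begin{proof}
After a scaling, we may assume that $\|q_n\|_{H^s}\le\delta_0$ for all $n$.

\emph{Step 1: the sequence $u_n$ is Cauchy with respect to $\dd$.}
Fix $R\ge4$, $\varepsilon\in(0,1)$, and a real $\chi\in C_c^\infty$ equal to $1$ on $[-R,R]$. Define
\[
F_n(k)=\exp\Big(-\frac1{2\pi}\int_\R\frac{\chi(y)\omega_n(y)}{y-k}dy\Big),\qquad k\in\C_+ .
\]
On the real line, $\bar F_n/F_n=e^{i\chi\omega_n}$ and $\log|F_n|=\frac12\Hil(\chi\omega_n)$. These logarithms converge in $C_0(\R)$. Lemma \ref{denselemma} and the maximum principle provide a single rational function $F_0$ such that $|\log|F_n/F_0||\le\varepsilon$ in $\C_+$ for all large $n$.

Write $F_n=c_nF_0G_n$, where $|c_n|=1$ and $G_n(i)>0$. The constants $c_n$ converge. Let $p_n\in\B$ be the potential with reflection coefficient $\bar c_n^{\,2}(\bar F_0/F_0)r_{q_n}$. It arises from $q_n$ through a fixed finite sequence of the transformations \eqref{darboux}, followed by multiplication by $c_n^2$. By Lemma \ref{darbouxlemma}, $p_n$ converges in $H^s$. By \eqref{dlip}, it is Cauchy with respect to $\dd$.

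Lemma \ref{moduluslemma}, applied with $F=G_n$, and Lemma \ref{locallemma} give
\[
\dd(p_n,\Phi_{\chi\omega_n}q_n)\le C(R^{-\theta}+\varepsilon\sqrt R),\qquad\dd(\Phi_{\chi\omega_n}q_n,u_n)\le CR^{-\theta}.
\]
Hence
\[
\limsup_{m,n\to\infty}\dd(u_m,u_n)\le C(R^{-\theta}+\varepsilon\sqrt R).
\]
Letting first $\varepsilon\to0$ and then $R\to\infty$ proves the claim.

\emph{Step 2: convergence in $H^\sigma$.}
Let $f_n$ and $N_n$ be the functions $f$ and $N$ associated with $u_n$ at $k=i$. By Step 1, both $f_n$ and $\log N_n$ converge uniformly in $x\in\R$. In view of \eqref{Nid}, the uniform convergence of $\log N_n$ implies that
\[
\lim_{X\to\infty}\sup_n\int_{|x|>X}|f_n|^2dx=0 .
\]
Therefore $f_n$ converges in $L^2$. It is bounded in $H^{s+1}$, so it converges in $H^{\sigma+1}$. Lemma \ref{riclemma}(b), applied with the exponent $\sigma$, shows that $u_n$ converges in $H^\sigma$.

\emph{Step 3: convergence in $H^s$.}
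By Lemma \ref{apriorilemma},
\[
\int_{|\xi|>K}(1+\xi^2)^s|\hat u_n|^2d\xi\le C\|u_n\|_{s,K}^2\le C\|q_n\|_{s,K}^2 .
\]
Since $s<0$ and $q_n$ converges in $H^s$, the right-hand side tends to zero as $K\to\infty$, uniformly in $n$. Together with Step 2, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Let $-1/2<s<0$. By Proposition \ref{cauchyprop}, the map $(\omega,q)\mapsto\Phi_\omega q$ extends continuously from the dense set $C_c^\infty\times\Sch$ to $\A\times H^s$. The group law passes to the limit. Given $\omega\in\A$, choose $\omega_n\in C_c^\infty$ converging to $\omega$ in $\A$ and almost everywhere. Lemma \ref{aelemma} then shows that $\Phi_\omega q=\I(e^{i\omega}r_q)$ for $q\in\Sch$.

Now let $s=m$ be a nonnegative integer. The trace identities \cite{FT} provide functionals
\[
I_j(q)=\|\partial_x^jq\|_2^2+J_j(q),\qquad j\ge0,
\]
which for $q\in\Sch$ depend only on $|r_q|$. Here $J_0=0$. For $j\ge1$, the term $J_j$ is the integral of a polynomial in $q,\bar q$ and their derivatives of order less than $j$, and it is continuous on $H^{j-1/4}$. By the Gagliardo--Nirenberg inequalities, $I_0,\dots,I_m$ control the $H^m$-norm. Thus the maps $\Phi_\omega$ constructed above send bounded subsets of $H^m$ to bounded subsets of $H^m$, uniformly in $\omega$.

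Suppose that $(\omega_n,q_n)\to(\omega,q)$ in $\A\times H^m$. Then $u_n=\Phi_{\omega_n}q_n$ converges weakly in $H^m$ to $u=\Phi_\omega q$. Choosing the sequence in $C_c^\infty\times\Sch$, we find that $I_0(u)\le I_0(q)$. The same inequality for $(-\omega,u)$ gives equality. So $I_0$ is conserved, and $u_n\to u$ in $L^2$ for every sequence as above. By interpolation, $J_m(u_n)\to J_m(u)$. Repeating the argument with $I_m$ in place of $I_0$ shows that $I_m$ is conserved and that $u_n\to u$ in $H^m$.
\end{proof}

\section{Necessity of admissibility}\label{necsec}

We now prove Theorem \ref{necth}. Let $\omega=\omega_b+\omega_a$ with $\omega_b\in L^\infty$ and $\omega_a\in\A$, and let $\Psi_t$ be as in Definition \ref{wpdef}. We must show that $\omega_b\in\A$.

\subsection{A continuous functional}
Choose $\omega_n\in C_c^\infty$ converging a.e.\ to $\omega$. By Lemma \ref{aelemma} and Fatou's lemma, $\|\Psi_tq\|_2\le\|q\|_2$ for $q\in\Sch$. By density, this holds for all $q\in L^2$, and the group law turns it into an equality. Consequently, $\Psi_t$ is continuous on $L^2$, and $\Phi_{t\omega_n}q\to\Psi_tq$ in $L^2$ for $q\in\Sch$.

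Fix $t\ne0$ with $\|t\omega_b\|_\infty\le\pi/4$, and put
\[
v=e^{it\omega_b},\qquad\Theta=\Phi_{-t\omega_a}\Psi_t .
\]
The map $\Theta$ is continuous on $L^2$ and preserves the norm. Choose $\omega_n'\in C_c^\infty$ converging to $\omega_a$ in $\A$ and almost everywhere. By Theorem \ref{mainth},
\begin{equation}\label{thetalimit}
\Theta q=\lim_{n\to\infty}\Phi_{t(\omega_n-\omega_n')}q\quad\text{in }L^2,\qquad q\in\Sch .
\end{equation}

Fix a bounded subset of $L^2$. For all sufficiently large $K$, Lemma \ref{riclemma} and \eqref{Nid} define $N(0,iK)$ as a continuous function $N_K(q)$ on this set. Minimizing \eqref{Qdef} over $B$ gives
\begin{equation}\label{Qmin}
\Q_\rho(A):=\|A\|_2^2-\|P_-(\rho A)\|_2^2=\int_\R(1-|\rho|^2)|A|^2dk+\|P_+(\rho A)\|_2^2 .
\end{equation}
By Lemma \ref{kernellemma}, $N_K(q)=\mathcal N(r_q)$ for $q\in\Sch$, where
\[
\mathcal N(\rho)=4\pi K\sup_{0\ne A\in\Hp}\frac{|A(iK)|^2}{\Q_\rho(A)} .
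\]
This is a matrix element of $(1-\mathsf H^*\mathsf H)^{-1}$, where $\mathsf HA=P_-(\rho A)$. Hence $\mathcal N(\rho_n)\to\mathcal N(\rho)$ whenever $\rho_n\to\rho$ a.e.\ and $\sup_n\|\rho_n\|_\infty<1$. Using \eqref{thetalimit}, and then approximating by Schwartz functions in $L^1\cap L^2$, we conclude that
\begin{equation}\label{Ntheta}
N_K(\Theta q)=\mathcal N(vr_q),\qquad q\in L^1\cap L^2 .
\end{equation}

\subsection{Asymptotics of the functional}
Let $F=e^h$, where $h$ is analytic in $\C_+$ and $\im h$ is the Poisson integral of $-t\omega_b/2$. Then $v=\bar F/F$ on $\R$ and $|\arg F|\le\pi/8$. In particular, $|F|^2\le\sqrt2\re F^2$ has a harmonic majorant, so $F/(k+i)\in\Hp$. For $z=k_0+i\kappa\in\C_+$, define
\[
W(z)=\frac\kappa\pi\int_\R\frac{|F(k)|^2}{|k-z|^2}dk .
\]

We test \eqref{Ntheta} on the potentials $q_{z,\gamma}$ of Lemma \ref{familylemma}. Their reflection coefficients are
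\begin{equation}\label{rfamily}
r_{z,\gamma}(k)=\frac{c}{1-i(k-k_0)}\cdot\frac{k-\bar z}{k-z},\qquad c=\sqrt{1-\kappa^2-\gamma\kappa}.
\end{equation}

\begin{lemma}\label{Glemma}
Let $k_*\in\R$. For arbitrarily large values of $K$, there is an injective function $G:[0,\infty]\to\R$ with the following property. If $z\to k_*$, $\gamma\in[0,1]$, and $\gamma W(z)\to\lambda\in[0,\infty]$, then $\mathcal N(vr_{z,\gamma})\to G(\lambda)$.
\end{lemma}

\begin{proof}
The substitution $Y=c(k-\bar z)A/(1-i(k-k_0))$ is a bijection of $\Hp$. For $\rho=vr_{z,\gamma}$, it turns \eqref{Qmin} into
\[
\Q_\rho(A)=c^{-2}\|Y\|_2^2+c^{-2}\gamma\kappa\Big\|\frac Y{k-z}\Big\|_2^2+\Big\|P_+\frac{vY}{k-z}\Big\|_2^2 .
\]
Consider the space
\[
\mathcal D=\{(X,\tau)\in\Hp\times\C:kX+\tau F\in\Hp\},
\]
which does not depend on $z$. The formula $Y=(k-z)X+\tau F$ defines a bijection from $\mathcal D$ onto $\Hp$, whose inverse is determined by $\tau=Y(z)/F(z)$. Since $vF/(k-z)=\bar F/(k-z)\in\Hm$, we obtain
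\begin{equation}\label{Qnew}
\Q_\rho(A)=c^{-2}\|(k-z)X+\tau F\|_2^2+c^{-2}\gamma\kappa\Big\|X+\frac{\tau F}{k-z}\Big\|_2^2+\|P_+(vX)\|_2^2 .
\end{equation}

As $\re v\ge1/\sqrt2$, we have $\|P_+(vX)\|_2\ge\|X\|_2/\sqrt2$. Let $Y_*=(k-k_*)X+\tau F$. The form
\[
\Q_*=\|Y_*\|_2^2+\|P_+(vX)\|_2^2
\]
makes $\mathcal D$ a Hilbert space, on which $\tau$ and $\ell:=Y_*(iK)$ are bounded linear functionals. Note that $\kappa\|F/(k-z)\|_2^2=\pi W(z)$. Applying the triangle inequality in \eqref{Qnew}, we find that
\[
\Q_\rho(A)=(1+o(1))\big(\Q_*+\pi\gamma W(z)|\tau|^2\big),\qquad A(iK)=c_*\ell+o(1)\Q_*^{1/2}
\]
as $z\to k_*$, uniformly on $\mathcal D$. Here $c_*=(1+K+ik_*)/(iK-k_*)\ne0$. The formula for the inverse of a rank one perturbation now gives the stated limit, with
\[
G(\lambda)=4\pi K|c_*|^2\Big(\|\ell\|^2-\frac{\pi\lambda\,|\ell(e)|^2}{1+\pi\lambda\|e\|^2}\Big),
\]
where $e\in\mathcal D$ represents the functional $\tau$.

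It remains to arrange that $\ell(e)\ne0$. The functional $\tau$ is nonzero, so $\tau(e)=\|e\|^2\ne0$. Suppose that the function $Y_*$ associated with $e$ vanishes identically. Then $F/(k-k_*)\in\Hp$, and so $F(k_*+iy)=O(y^{1/2})$ as $y\to0$. But $F^{-4}$ has positive real part, which implies that $F(k_*+iy)^{-1}=O(y^{-1/4})$. This is a contradiction. Hence $\ell(e)=Y_*(iK)\ne0$ for all $K$ outside a discrete set.
\end{proof}

\subsection{Conclusion}
Fix $k_*\in\R$ and let $z\to k_*$. By Lemma \ref{familylemma}, $q_{z,\gamma}$ converges in $L^2$ whenever $\gamma$ converges. Choose $K$ as in Lemma \ref{Glemma} and so large that \eqref{Ntheta} applies to these potentials. The continuity of $N_K\circ\Theta$ and the injectivity of $G$ show that $\gamma W(z)$ has a limit in $[0,\infty]$, and that this limit depends only on $k_*$ and $\lim\gamma$.

Taking $\gamma=1$, we see that $W(z)$ has a limit as $z\to k_*$. If this limit were infinite, then the choices $\gamma=0$ and $\gamma=1/W(z)$ would both tend to zero, but would give different limits of $\gamma W(z)$. So $W$ has a finite limit at every real point. Since $W$ is the Poisson integral of $|F|^2$, it follows that $|F|^2$ has a continuous representative on $\R$.

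Replacing $t$ by $-t$ gives the same conclusion for $|F|^{-2}$. Hence $\log|F|$ is continuous. If $\chi_1\in C_c^\infty$ equals $1$ on an open interval, then $\log|F|-\frac t2\Hil(\chi_1\omega_b)$ is smooth on that interval. Given $\chi\in C_c^\infty$, we choose the interval to contain the support of $\chi$. Then
\[
\Hil(\chi\omega_b)=\chi\Hil(\chi_1\omega_b)+[\Hil,\chi](\chi_1\omega_b)
\]
is continuous. Thus $\omega_b\in\A$, and Theorem \ref{necth} is proved. \qed

\appendix
\section{An explicit family of potentials}

\begin{lemma}\label{familylemma}
Let $z=k_0+i\kappa$ with $0<\kappa<1/2$, and let $\gamma\in[0,1]$. There is a potential $q_{z,\gamma}\in L^1\cap L^2$ with reflection coefficient \eqref{rfamily}. As $z\to k_*\in\R$ and $\gamma\to\gamma_*$, it converges in $L^2$ to a limit which depends only on $(k_*,\gamma_*)$.
\end{lemma}

\begin{proof}
Multiplying a potential by $e^{-2ik_0x}$ replaces $r(k)$ by $r(k-k_0)$, so we may assume that $k_0=0$. Put $\Gamma=\sqrt{\kappa^2+\gamma\kappa}$. For $x\le0$, let
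\[
\alpha(x)=\frac\Gamma{\sinh(2\Gamma(x_0-x))},\qquad\beta(x)=\Gamma\coth(2\Gamma(x_0-x)),
\]
where $x_0>0$ is fixed by the condition $\beta(0)=1$. Then $\alpha'=2\alpha\beta$, $\beta'=2\alpha^2$, $\beta^2-\alpha^2=\Gamma^2$, and $\alpha(0)=c$.

Let $p=2\alpha$ for $x<0$ and $p=0$ for $x>0$. The function
\[
f_-=\frac{\alpha}{\beta-ik}\quad(x\le0),\qquad f_-=\frac{ce^{2ikx}}{1-ik}\quad(x\ge0)
\]
solves $\partial_xf_-=2ikf_-+p-pf_-^2$ and decays as $x\to-\infty$. Hence it equals $b_-/a_-$ for the potential $p$, and $r_p=c/(1-ik)$.

We apply the second transformation in \eqref{darboux} to $p$, with $z=i\kappa$. Its derivation remains valid, because $f_-(x,z)$ decays exponentially in both directions. The result has the reflection coefficient \eqref{rfamily} and equals
\[
q_{z,\gamma}(x)=\begin{cases}\dfrac{2\gamma\alpha}{\gamma+2\beta+2\kappa},&x<0,\\[3mm]
\dfrac{-2\kappa}{\sinh(2\kappa(x+x_1))},&x>0,\end{cases}\qquad e^{2\kappa x_1}=\frac{1+\kappa}c .
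\]
As $\kappa\to0$ and $\gamma\to\gamma_*$, we have $x_0\to1/2$ and $x_1\to(2+\gamma_*)/4$, while $\alpha$ and $\beta$ both tend to $1/(1-2x)$. Moreover, $|q_{z,\gamma}(x)|\le C/(1+|x|)$. Dominated convergence completes the proof.
\end{proof}

\end{document}
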